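\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Quantization for weakly coupled Schr\"odinger systems]
{A short proof of the quantization for weakly coupled Schr\"odinger systems
with large exponents in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of the system
\[
-\Delta u_k=\mu_ku_k^p+\beta u_k^{\frac{p-1}{2}}u_{3-k}^{\frac{p+1}{2}}
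\ \text{ in }\Omega,\qquad u_k=0\ \text{ on }\partial\Omega,\qquad k=1,2,
\]
in a smooth bounded planar domain, with
$p\int_\Omega(|\nabla u_1|^2+|\nabla u_2|^2)$ bounded as $p\to\infty$.
Chen and Zhao proved that such solutions concentrate at finitely many interior
points, that every peak has limiting height $\sqrt e$ and energy $8\pi e$, and
that the local masses are $(8\pi,8\pi)$, $(8\pi,0)$ or $(0,8\pi)$. We give a
short proof based on Green's formula, Jensen's inequality and the Pohozaev
identity. It involves no limiting equation, no classification theorem and no
moving planes. The local profiles are then obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper is concerned with the limit $p\to\infty$ in the weakly coupled
nonlinear Schr\"odinger system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1=\mu_1u_1^p+\beta u_1^{\frac{p-1}{2}}u_2^{\frac{p+1}{2}}&\text{in }\Omega,\\
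-\Delta u_2=\mu_2u_2^p+\beta u_2^{\frac{p-1}{2}}u_1^{\frac{p+1}{2}}&\text{in }\Omega,\\
u_1,u_2>0\ \text{ in }\Omega,\qquad u_1=u_2=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^2$ is a smooth bounded domain and $\mu_1,\mu_2,\beta>0$
are fixed. We label the components so that $\mu_1\ge\mu_2$. The scalar model
for \eqref{sys} is the Lane--Emden problem
\begin{equation}\label{LE}
-\Delta u=u^p,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}

We write the Dirichlet Green function of $-\Delta$ and the Robin function as
\[
G(x,y)=\frac1{2\pi}\log\frac1{|x-y|}-H(x,y),\qquad R(x)=H(x,x).
\]
With $d:=\operatorname{diam}\Omega$, the maximum principle gives
\begin{equation}\label{green}
0\le G(x,y)\le\frac1{2\pi}\log\frac d{|x-y|},
\end{equation}
and shows that $H$ and $\nabla_xH$ are bounded on $K\times\Omega$ for every
compact $K\subset\Omega$.

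Least energy solutions of \eqref{LE} were analyzed by Ren--Wei \cite{RW} and
Adimurthi--Grossi \cite{AG}. For general solutions, the work of
De Marchis--Ianni--Pacella \cite{DIP}, completed by
De Marchis--Grossi--Ianni--Pacella \cite{DGIP} and by Thizy \cite{T}, gives the
following picture.

\begin{Theorem}\label{thA}
Let $u_p$ solve \eqref{LE} with $p\int_\Omega|\nabla u_p|^2\le C$. Along a
subsequence, there are $N\ge1$ points $x_1,\dots,x_N\in\Omega$ such that
$pu_p\to8\pi\sqrt e\sum_iG(x_i,\cdot)$ away from these points, the maximum of
$u_p$ near each $x_i$ tends to $\sqrt e$, and
$p\int_\Omega|\nabla u_p|^2\to8\pi eN$. Moreover,
$\nabla R(x_i)=2\sum_{l\ne i}\nabla_xG(x_i,x_l)$ for every $i$.
\end{Theorem}

Chen and Zhao \cite{CZ} extended Theorem \ref{thA} to solutions of \eqref{sys}
satisfying
\begin{equation}\label{energy}
p\int_\Omega\big(|\nabla u_{1,p}|^2+|\nabla u_{2,p}|^2\big)\,dx\le C.
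\end{equation}
They also showed that \eqref{energy} is automatic in star-shaped domains; that
separate result is neither used nor reproved here. Our aim is a short,
self-contained proof of their main theorem, which reads as follows.

\begin{theorem}[\cite{CZ}]\label{main}
Let $(u_{1,p},u_{2,p})$, $p\to\infty$, be solutions of \eqref{sys} satisfying
\eqref{energy}. After passing to a subsequence, there are nonempty finite sets
$\cS_1,\cS_2\subset\Omega$ with the following properties. Write
$\cS=\cS_1\cup\cS_2=\{x_1,\dots,x_N\}$, and put $m_{k,i}=1$ if $x_i\in\cS_k$
and $m_{k,i}=0$ otherwise.
\begin{itemize}
\item[(1)] For all small $r>0$ and all $k,i$,
\[
\|u_{k,p}\|_{L^\infty(B_r(x_i))}\to m_{k,i}\sqrt e,\qquad
\|u_{k,p}\|_{L^\infty(\Omega)}\to\sqrt e.
\]
\item[(2)] For $k=1,2$,
\[
pu_{k,p}\to8\pi\sqrt e\sum_{x_i\in\cS_k}G(x_i,\cdot)
\quad\text{in }C^2_{loc}(\overline\Omega\setminus\cS_k).
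\]
\item[(3)] For every $i$,
\[
\sum_{k=1}^2m_{k,i}\Big(m_{k,i}\nabla R(x_i)
-2\sum_{l\ne i}m_{k,l}\nabla_xG(x_i,x_l)\Big)=0.
\]
\item[(4)] The energy satisfies
\[
p\int_\Omega\big(|\nabla u_{1,p}|^2+|\nabla u_{2,p}|^2\big)\,dx
\to8\pi e\sum_{i=1}^N(m_{1,i}+m_{2,i}).
\]
\end{itemize}
\end{theorem}

We also recover the two local statements of \cite{CZ}. For small $r>0$, let
$M_{p,i}$ be the maximum of $\max\{u_{1,p},u_{2,p}\}$ over
$\overline{B_r(x_i)}$, attained at $y_{p,i}$, and set
\[
\eps_{p,i}:=(pM_{p,i}^{p-1})^{-1/2},\qquad
v_{k,p,i}(z):=\frac p{M_{p,i}}\big(u_{k,p}(y_{p,i}+\eps_{p,i}z)-M_{p,i}\big).
\]
For $c>0$ put $U_c(z):=-2\log(1+\frac c8|z|^2)$, which solves
$-\Delta U_c=ce^{U_c}$.

\begin{theorem}[\cite{CZ}]\label{profile}
For each $x_i\in\cS$, one of the following holds along a subsequence.
\begin{itemize}
\item[(1)] $v_{k,p,i}\to V_k$ in $C^2_{loc}(\R^2)$ for $k=1,2$, where
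\[
V_1+\log\frac{\mu_1}{\mu_2}=V_2=U_c,\qquad
c=\mu_2\Big(1+\frac\beta{\sqrt{\mu_1\mu_2}}\Big).
\]
This pair solves the Liouville-type system
\begin{equation}\label{Lsys}
-\Delta V_k=\mu_ke^{V_k}+\beta e^{\frac{V_1+V_2}2}\ \text{ in }\R^2,\qquad
\int_{\R^2}e^{V_k}<\infty,\qquad k=1,2.
\end{equation}
\item[(2)] For some $k$, $v_{k,p,i}\to U_{\mu_k}$ in $C^2_{loc}(\R^2)$ and
$v_{3-k,p,i}\to-\infty$ locally uniformly.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{CZ}]\label{mass}
For each $x_i\in\cS$, the local masses
\[
\sigma_{k,i}:=\lim_{p\to\infty}\frac p{M_{p,i}}\int_{B_r(x_i)}
\Big(\mu_ku_{k,p}^p+\beta u_{k,p}^{\frac{p-1}2}u_{3-k,p}^{\frac{p+1}2}\Big)dx
\]
equal $8\pi m_{k,i}$. Thus
$(\sigma_{1,i},\sigma_{2,i})\in\{(8\pi,8\pi),(8\pi,0),(0,8\pi)\}$.
\end{theorem}

The proof of Theorem \ref{main} in \cite{CZ} uses moving planes, an inductive
selection of bubbles, the classification of the solutions of \eqref{Lsys} from
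\cite{CZ2}, pointwise decay estimates, and the asymptotically sharp Sobolev
inequality of \cite{RW}. It treats the two alternatives of Theorem
\ref{profile} by different arguments. We need none of these steps. Let $M$ be
the limit of $\max_k\|u_{k,p}\|_\infty$, and let $\gamma_k$ be the mass of the
limit of $-p\Delta u_{k,p}$ at a concentration point. We prove that
\begin{equation}\label{three}
\gamma_k=0\ \text{ or }\ \gamma_k\ge\frac{8\pi e}M,\qquad
\gamma_1^2+\gamma_2^2\le8\pi M(\gamma_1+\gamma_2),\qquad M\le\sqrt e.
\end{equation}
Together these force $\gamma_k\in\{0,8\pi\sqrt e\}$.

\begin{remark}\
\begin{itemize}
\item[(1)] Two observations make this work. First, the Brezis--Merle argument
gives the optimal threshold for \emph{each component separately}, whatever the
other component does (Lemma \ref{threshold}). Second, $M\le\sqrt e$ follows
from one Pohozaev identity with a logarithmic cutoff at the global maximum,
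without identifying a bubble (Proposition \ref{sharp}).
\item[(2)] The tools themselves are known. Lemma \ref{threshold} rests on
Brezis--Merle \cite{BM}. Its combination with $\log t\le t/e$ goes back to
\cite{RW}, and is used in \cite{CZ} when the local mass is zero. The
symmetrization in Lemma \ref{poh} is the device of Ohtsuka--Suzuki \cite{OS}.
Lemma \ref{boundary} is a one-sided form of the argument of Robert--Wei
\cite{RoW}, a version of which appears in \cite{CZ}. Reducing quantization to
the bound $M\le\sqrt e$ is the strategy of \cite{T} for \eqref{LE}. There the
bound comes from the Chen--Li classification and an estimate similar to Step 1
of Proposition \ref{sharp}. Recently, Wang--Wei--Wu--Zhao \cite[Lemma 2.4]{WWWZ}
obtained a non-sharp local $L^\infty$ bound for the scalar equation from the
Pohozaev identity, a logarithmic cutoff and the mean value argument of our
Step 3. Guo--Pu \cite{GP} study the Hamiltonian Lane--Emden system through the
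atoms of limiting measures, as we do for \eqref{sys}.
\item[(3)] Sections \ref{sec2}--\ref{sec5} apply without change to
\[
-\Delta u_k=\sum_{j=1}^n\beta_{kj}u_k^{\frac{p-1}2}u_j^{\frac{p+1}2},
\qquad k=1,\dots,n,
\]
with $\beta_{kj}=\beta_{jk}\ge0$ and $\beta_{kk}>0$. The case $n=1$ gives
Theorem \ref{thA}.
\end{itemize}
\end{remark}

Section \ref{sec2} contains the basic bounds and the Pohozaev identity. In
Section \ref{sec3} we construct the concentration set, and in Section
\ref{sec4} we show that $M\le\sqrt e$. Theorems \ref{main} and \ref{mass} are
proved in Section \ref{sec5}. Theorem \ref{profile}, which plays no part in
their proof, is deduced in Section \ref{sec6}.

\smallskip
\noindent\textbf{Notations.} The exponent $p$ is always large and runs through
a sequence tending to infinity. Positive constants independent of $p$ are
denoted by $C$, and $o(1)$ refers to $p\to\infty$. We write $u_k$ for
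$u_{k,p}$; these functions belong to $C^2(\overline\Omega)$. In Sections
\ref{sec2}--\ref{sec5}, integrals with no indicated domain are over $\Omega$.

\section{A priori bounds and a Pohozaev identity}\label{sec2}

In this section we collect the elementary consequences of \eqref{sys} and
\eqref{energy}. Set $M_p:=\max_k\|u_k\|_\infty$ and
\[
f_k:=p\Big(\mu_ku_k^p+\beta u_k^{\frac{p-1}2}u_{3-k}^{\frac{p+1}2}\Big),
\qquad F:=u_1f_1+u_2f_2.
\]
Then $-\Delta(pu_k)=f_k$, so $pu_k(x)=\int G(x,y)f_k(y)\,dy$. Also,
\begin{equation}\label{F}
\nabla F=(p+1)\sum_kf_k\nabla u_k,\qquad
\int F=p\sum_k\int|\nabla u_k|^2\le C.
\end{equation}
We have the pointwise bounds
\begin{equation}\label{f}
f_k\le Cp\,u_k^{\frac{p-1}2}M_p^{\frac{p+1}2},\qquad
f_k\le CF+Cp\,2^{-p}.
\end{equation}
For the second one, apply $t^p\le2t^{p+1}+2^{-p}$ to $t=\max\{u_1,u_2\}$. In
particular, $\int f_k\le C$.

\begin{lemma}\label{bounds}
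We have $M_p\le C$ and $\liminf_{p\to\infty}M_p\|u_k\|_\infty\ge1$ for $k=1,2$.
\end{lemma}

\begin{proof}
Suppose $M_p\ge1$ and put $s=(pM_p^p)^{-1/2}$, so that $f_k\le Cs^{-2}$. Split
Green's formula at $|x-y|=s$. By \eqref{green} and $\int f_k\le C$, both parts
are at most $C(1+\log\frac1s)$. Hence $pM_p\le Cp(1+\log M_p)$, and $M_p\le C$.

Let $\lambda_1$ be the first Dirichlet eigenvalue of $\Omega$. By \eqref{f},
\[
\lambda_1\int u_k^2\le\int|\nabla u_k|^2=\frac1p\int u_kf_k
\le CM_p^2\big(M_p\|u_k\|_\infty\big)^{\frac{p-3}2}\int u_k^2,
\]
which gives the second assertion.
\end{proof}

Passing to a subsequence, we assume from now on that
\[
M_p\to M\in[1,\infty),\qquad
f_k\,dx\rightharpoonup\nu_k\ \text{ as measures on }\overline\Omega.
\]

\begin{lemma}\label{poh}
For every Lipschitz vector field $X$ with compact support in $\Omega$,
\begin{equation}\label{P}
\frac p{p+1}\int F\dv X=\sum_k\iint K_X(x,y)f_k(x)f_k(y)\,dx\,dy,
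\end{equation}
where $K_X$ is the bounded kernel
\[
K_X(x,y):=\frac{(X(x)-X(y))\cdot(x-y)}{4\pi|x-y|^2}+X(x)\cdot\nabla_xH(x,y).
\]
\end{lemma}

\begin{proof}
By \eqref{F} and Green's formula, the left side of \eqref{P} equals
\[
-\sum_k\int f_k\,X\cdot\nabla(pu_k)
=\sum_k\iint X(x)\cdot\Big(\frac{x-y}{2\pi|x-y|^2}+\nabla_xH(x,y)\Big)
f_k(x)f_k(y)\,dx\,dy.
\]
Now symmetrize the first term in $x$ and $y$.
\end{proof}

\section{Structure of the concentration set}\label{sec3}

In this section we show that each $\nu_k$ is a finite sum of Dirac masses at
interior points. The first lemma gives the threshold in \eqref{three}.

\begin{lemma}\label{threshold}
Let $x_0\in\overline\Omega$ and $\nu_k(\{x_0\})<8\pi e/M$. Then, in a
neighborhood of $x_0$ in $\overline\Omega$, $pu_k$ is uniformly bounded and
$f_k\to0$ in $C^1$.
\end{lemma}

\begin{proof}
Write $D_s=\Omega\cap B_s(x_0)$. Choose $r>0$ and $0<\gamma<8\pi e/M$ such that
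$a_p:=\int_{D_{3r}}f_k\le\gamma$ for large $p$. Since
$\frac M{2e}\gamma<4\pi$, we can fix $\theta>\frac M{2e}$ and $q>1$ with
$q\theta\gamma<4\pi$. Apply $t\le e^{t/e}$ to $t=p^{\frac2{p-1}}M_pu_k$. By
\eqref{f}, for large $p$,
\begin{equation}\label{exp}
f_k\le CM_p\,t^{\frac{p-1}2}\le Ce^{\frac{p-1}{2e}t}\le Ce^{\theta pu_k}.
\end{equation}
For $x\in D_{2r}$, Green's formula and \eqref{green} give
\[
pu_k(x)\le C+\frac\gamma{2\pi}\int_{D_{3r}}\log\frac d{|x-y|}\,
\frac{f_k(y)}{a_p}\,dy.
\]
By \eqref{exp} and Jensen's inequality,
\[
f_k(x)^q\le C\int_{D_{3r}}\Big(\frac d{|x-y|}\Big)^{\frac{q\theta\gamma}{2\pi}}
\frac{f_k(y)}{a_p}\,dy,\qquad x\in D_{2r}.
\]
The exponent is less than $2$, so integration in $x$ shows that $f_k$ is
bounded in $L^q(D_{2r})$. Green's formula and H\"older's inequality now give
$pu_k\le C$ in $D_r$.

Finally, $\|\nabla u_j\|_\infty\le C\|f_j\|_\infty\le C^p$ for $j=1,2$.
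Therefore, in $D_r$,
\[
f_k+|\nabla f_k|\le C^pu_k^{\frac{p-3}2}\le C^p(C/p)^{\frac{p-3}2}\to0.
\qedhere
\]
\end{proof}

Let $\cS_k$ be the set of atoms of $\nu_k$. By Lemma \ref{threshold}, every
atom has mass at least $8\pi e/M$, and $\nu_k$ vanishes off $\cS_k$. Thus
$\cS:=\cS_1\cup\cS_2=\{x_1,\dots,x_N\}$ is finite, and
\begin{equation}\label{atoms}
\nu_k=\sum_{i=1}^N\gamma_{k,i}\delta_{x_i},\qquad
\gamma_{k,i}=0\quad\text{or}\quad\gamma_{k,i}\ge\frac{8\pi e}M.
\end{equation}
Neither $\cS_k$ is empty. Otherwise $pu_k\le C$ on $\overline\Omega$ by
compactness, contrary to Lemma \ref{bounds}.

For fixed $x\in\Omega\setminus\cS_k$, we have $f_k\to0$ uniformly near $x$,
while $G(x,\cdot)$ is continuous on $\overline\Omega\setminus\{x\}$ and vanishes
on $\partial\Omega$. So we can pass to the limit in Green's formula. By Lemma
\ref{threshold} and Schauder estimates, the convergence improves to
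\begin{equation}\label{outer}
pu_k\to\sum_{x_i\in\cS_k\cap\Omega}\gamma_{k,i}G(x_i,\cdot)
\quad\text{in }C^2_{loc}(\overline\Omega\setminus\cS_k).
\end{equation}
Note also that $u_1,u_2,F\to0$ locally uniformly in
$\overline\Omega\setminus\cS$.

\begin{lemma}\label{boundary}
$\cS\subset\Omega$.
\end{lemma}

\begin{proof}
Let $x_0\in\partial\Omega$, and let $\vec n$ be the outer unit normal. For
small $r>0$ put $X(x)=x-x_0-r\vec n(x_0)$. On $\partial\Omega\cap B_r(x_0)$ we
have $X\cdot\vec n\le Cr^2-r/2\le0$. By \eqref{F}, the vector field
\[
Y:=p^2\sum_k\Big((X\cdot\nabla u_k)\nabla u_k-\frac12|\nabla u_k|^2X\Big)
+\frac p{p+1}FX
\]
satisfies $\dv Y=\frac{2p}{p+1}F$. On $\partial\Omega\cap B_r(x_0)$,
\[
Y\cdot\vec n=\frac{p^2}2\sum_k|\nabla u_k|^2\,X\cdot\vec n\le0.
\]
The limits in \eqref{outer} have bounded gradient near $x_0$, since their poles
lie in $\Omega$. Hence $\limsup_p\sup_{\Omega\cap\partial B_r(x_0)}|Y|\le Cr$,
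with $C$ independent of $r$. By \eqref{f} and the divergence theorem,
\[
\nu_k(\{x_0\})\le C\limsup_{p\to\infty}\int_{\Omega\cap B_r(x_0)}F\le Cr^2.
\]
Letting $r\to0$, we find $x_0\notin\cS$.
\end{proof}

\section{Sharp estimate of the maximum}\label{sec4}

In this section we prove that $M\le\sqrt e$. We first localize \eqref{P} to
shrinking balls.

\begin{lemma}\label{cutoff}
Let $z_p$ stay in a compact subset of $\Omega$, and let $a=a_p>0$ and
$\Lambda=\Lambda_p\ge2$ satisfy $\Lambda a\to0$. Define $\psi=1$ in $B_a(z_p)$,
$\psi=0$ outside $B_{\Lambda a}(z_p)$, and
$\psi(x)=\log\frac{\Lambda a}{|x-z_p|}\big/\log\Lambda$ in between. Then
\[
\Big|8\pi\int\psi F-\sum_k\iint\min\{\psi(x),\psi(y)\}f_k(x)f_k(y)\,dx\,dy\Big|
\le\frac C{\log\Lambda}+o(1),
\]
with $C$ independent of $a$ and $\Lambda$.
\end{lemma}

\begin{proof}
Translate so that $z_p=0$, and take $X(x)=\psi(x)x$ in \eqref{P}. Then
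$|\dv X-2\psi|\le1/\log\Lambda$ and $|X\cdot\nabla_xH|\le C\Lambda a$. If
$|x|\ge|y|>0$, then $\psi(x)=\min\{\psi(x),\psi(y)\}$ and
\[
|X(x)-X(y)-\psi(x)(x-y)|=(\psi(y)-\psi(x))|y|
\le\frac{|y|\log(|x|/|y|)}{\log\Lambda}\le\frac{|x-y|}{\log\Lambda}.
\]
The case $|y|\ge|x|$ is symmetric. Thus $4\pi K_X$ differs from
$\min\{\psi(x),\psi(y)\}$ by at most $1/\log\Lambda+C\Lambda a$. Since $F$ and
$f_k$ are bounded in $L^1$, the lemma follows.
\end{proof}

\begin{proposition}\label{sharp}
$M\le\sqrt e$.
\end{proposition}

\begin{proof}
Suppose $M>\sqrt e$. Choose $j$ and $z_p$ with $u_j(z_p)=M_p$, where $j$ is
fixed along a subsequence. The points $z_p$ approach $\cS$, so they stay in a
compact subset of $\Omega$. Put
\[
\eps:=(pM_p^{p-1})^{-1/2},\qquad B:=B_{p\eps}(z_p).
\]
Then $\frac1p\log\frac1{p\eps}\to\frac12\log M>0$, and in particular
$p\eps\to0$. Let $\psi$ be as in Lemma \ref{cutoff}, with $a=\eps$ and
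$\Lambda=p$.

\textbf{Step 1.} We bound the mass of $B$. Green's formula gives
\[
pM_p\ge pu_k(z_p)\ge\Big(\frac1{2\pi}\log\frac1{p\eps}-C\Big)\int_Bf_k.
\]
Hence, for $k=1,2$,
\begin{equation}\label{A}
\limsup_{p\to\infty}\int_Bf_k\le A:=\frac{4\pi M}{\log M}<8\pi M.
\end{equation}

\textbf{Step 2.} We show that $\int\psi f_k\to0$ for $k=1,2$. Fix
$\theta\in(0,1)$ with $A<8\pi\theta M$. By \eqref{f},
\[
\int_{B\cap\{u_k\le\theta M_p\}}f_k
\le C(p\eps)^2\,p\,\theta^{\frac{p-1}2}M_p^p
=Cp^2\theta^{\frac{p-1}2}M_p\to0.
\]
Therefore $\int\psi F\ge\theta M\sum_k\int\psi f_k-o(1)$. On the other hand,
$\min\{\psi(x),\psi(y)\}\le\psi(x)\mathbf 1_B(y)$. So Lemma \ref{cutoff} and
\eqref{A} give
\[
8\pi\theta M\sum_k\int\psi f_k\le8\pi\int\psi F+o(1)
\le A\sum_k\int\psi f_k+o(1),
\]
and the claim follows.

\textbf{Step 3.} We reach a contradiction. The function
$u_j+CM_p^p|x-z_p|^2$ is subharmonic. Hence the mean of $u_j$ over
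$B_\eps(z_p)$ is at least $M_p-CM_p^p\eps^2=M_p(1-C/p)$. By Jensen's
inequality,
\[
\int\psi f_j\ge\mu_jp\int_{B_\eps(z_p)}u_j^p
\ge\mu_j\pi M_p\Big(1-\frac Cp\Big)^p.
\]
The right side has a positive limit, contrary to Step 2.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mass}}\label{sec5}

Fix $r>0$ such that the balls $\overline{B_{2r}(x_i)}$ are disjoint and
contained in $\Omega$. Along a further subsequence, the limits
\[
E_i:=\lim_{p\to\infty}\int_{B_r(x_i)}F,\qquad
\ell_{k,i}:=\lim_{p\to\infty}\|u_k\|_{L^\infty(B_r(x_i))}
\]
exist. They do not depend on $r$, because $u_k,F\to0$ away from $\cS$. By
\eqref{outer}, $\ell_{k,i}=0$ if $\gamma_{k,i}=0$.

\begin{lemma}\label{balance}
For every $i$, we have $8\pi E_i=\gamma_{1,i}^2+\gamma_{2,i}^2$ and
\begin{equation}\label{loc}
\sum_k\gamma_{k,i}\Big(\gamma_{k,i}\nabla R(x_i)
-2\sum_{l\ne i}\gamma_{k,l}\nabla_xG(x_i,x_l)\Big)=0.
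\end{equation}
\end{lemma}

\begin{proof}
Given $t\in\R$ and $\xi\in\R^2$, take a smooth $X$ supported in $B_{2r}(x_i)$
with $X(x)=t(x-x_i)+\xi$ in $B_r(x_i)$. The bounded kernel $K_X$ extends
continuously to a neighborhood of $\cS\times\cS$. Since
$\nabla R(x)=2\nabla_xH(x,x)$, we have
\begin{gather*}
K_X(x_i,x_i)=\frac t{4\pi}+\frac12\,\xi\cdot\nabla R(x_i),\\
K_X(x_i,x_l)+K_X(x_l,x_i)=-\xi\cdot\nabla_xG(x_i,x_l)\quad(l\ne i),
\end{gather*}
and $K_X$ vanishes at the remaining points of $\cS\times\cS$. Letting
$p\to\infty$ in \eqref{P}, we get
\[
2tE_i=\frac t{4\pi}\sum_k\gamma_{k,i}^2
+\frac\xi2\cdot\sum_k\gamma_{k,i}\Big(\gamma_{k,i}\nabla R(x_i)
-2\sum_{l\ne i}\gamma_{k,l}\nabla_xG(x_i,x_l)\Big).
\]
As $t$ and $\xi$ are arbitrary, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mass}]
By Proposition \ref{sharp} and \eqref{atoms}, $\ell_{k,i}\le\sqrt e$, and every
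nonzero $\gamma_{k,i}$ is at least $8\pi\sqrt e$. Thus
\begin{equation}\label{squeeze}
8\pi\ell_{k,i}\gamma_{k,i}\le8\pi\sqrt e\,\gamma_{k,i}\le\gamma_{k,i}^2,
\qquad k=1,2.
\end{equation}
But Lemma \ref{balance} and $F=u_1f_1+u_2f_2$ give
\[
\sum_k\gamma_{k,i}^2=8\pi E_i\le\sum_k8\pi\ell_{k,i}\gamma_{k,i}.
\]
So equality holds throughout \eqref{squeeze}, and consequently
\[
\gamma_{k,i}=8\pi\sqrt e\,m_{k,i},\qquad\ell_{k,i}=\sqrt e\,m_{k,i},\qquad
E_i=8\pi e\,(m_{1,i}+m_{2,i}).
\]
We saw in Section \ref{sec3} that $\cS_1$ and $\cS_2$ are nonempty finite
subsets of $\Omega$. Assertion (1) now follows from the values of $\ell_{k,i}$,
assertion (2) from \eqref{outer}, assertion (3) from \eqref{loc}, and assertion
(4) from \eqref{F} and $\int F\to\sum_iE_i$. Finally, $M_{p,i}\to\sqrt e$, so
$\sigma_{k,i}=\gamma_{k,i}/\sqrt e=8\pi m_{k,i}$.
\end{proof}

\section{Proof of Theorem \ref{profile}}\label{sec6}

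In this last section we identify the local profiles. We use the scalar theorem
of Chen--Li \cite{CL}: if $c>0$, $-\Delta V=ce^V$ in $\R^2$ and
$\int_{\R^2}e^V<\infty$, then $V(z)=U_c(\lambda(z-z_0))+2\log\lambda$ for some
$\lambda>0$ and $z_0\in\R^2$. In particular, $V=U_c$ if $V\le V(0)=0$.

In place of the classification in \cite{CZ2}, the following lemma suffices. Its
proof is the Bochner argument behind Lichnerowicz's eigenvalue estimate
\cite{L}, written in a complex coordinate.

\begin{lemma}\label{bochner}
Let $(V_1,V_2)$ be a smooth solution of \eqref{Lsys} such that
\begin{equation}\label{asym}
\nabla V_k(z)=-\frac{4z}{|z|^2}+O(|z|^{-2})\quad\text{as }|z|\to\infty,
\qquad k=1,2.
\end{equation}
Then $\mu_1e^{V_1}=\mu_2e^{V_2}$.
\end{lemma}

\begin{proof}
Define $W$ and $w$ by $\mu_1e^{V_1}=e^{W+w/2}$ and $\mu_2e^{V_2}=e^{W-w/2}$, and
put $b=\beta/\sqrt{\mu_1\mu_2}$. With $\Delta=4\partial\bar\partial$, the
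system becomes
\[
-4\partial\bar\partial w=2e^W\sinh\frac w2,\qquad
-4\partial\bar\partial W=e^W\Big(\cosh\frac w2+b\Big).
\]
Let $h=e^{-W}\partial w$ and
$Q=e^W\partial h=\partial^2w-\partial W\,\partial w$. Then
\[
\bar\partial Q=e^W\partial\big(e^{-W}\partial\bar\partial w\big)
-(\partial\bar\partial W)\,\partial w=\frac b4e^W\partial w.
\]
Multiply by $\eta^2\bar h$, where $\eta\in C_c^\infty(\R^2)$ is real, and
integrate by parts over $\R^2$. This gives
\[
\frac b4\int\eta^2|\partial w|^2
=-\int\eta^2e^{-W}|Q|^2-2\int\eta\,\bar\partial\eta\;Q\,\bar h
\le\int|\bar\partial\eta|^2e^{-W}|\partial w|^2.
\]
By \eqref{asym}, $W=-4\log|z|+O(1)$ and $\nabla w=O(|z|^{-2})$ at infinity, so
$e^{-W}|\partial w|^2$ is bounded. In the plane we can let $\eta\to1$ pointwise
with $\int|\nabla\eta|^2\to0$. Hence $w$ is constant, and its equation gives
$w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
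Fix $i$, and write $v_k=v_{k,p,i}$ and $\eps=\eps_{p,i}$. By Theorem
\ref{main}, $y_{p,i}\to x_i$, $M_{p,i}\to\sqrt e$ and $\eps\to0$.

\textbf{Step 1.} We pass to the limit. Put
$\rho_{k,p}(z):=\eps^2f_k(y_{p,i}+\eps z)/M_{p,i}$, extended by zero. This
function is bounded in $L^1(\R^2)$. On any fixed ball, for large $p$, we have
$-p<v_k\le0$ and
\[
-\Delta v_k=\rho_{k,p}=\mu_k\Big(1+\frac{v_k}p\Big)^p
+\beta\Big(1+\frac{v_k}p\Big)^{\frac{p-1}2}
\Big(1+\frac{v_{3-k}}p\Big)^{\frac{p+1}2}\le\mu_k+\beta.
\]
On the same ball, Green's formula gives
\begin{equation}\label{grad}
\nabla v_k(z)=-\frac1{2\pi}\int_{\R^2}\frac{z-\zeta}{|z-\zeta|^2}
\rho_{k,p}(\zeta)\,d\zeta+O(\eps).
\end{equation}
So $\nabla v_1,\nabla v_2$, and hence also $\nabla\rho_{k,p}$, are locally
bounded. Along a subsequence, each $v_k$ therefore either tends to $-\infty$
locally uniformly or converges in $C^2_{loc}(\R^2)$ to some $V_k\le0$. Since
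$\max_kv_k(0)=0$, at least one component converges, with a limit vanishing at
the origin. For a convergent component let $\rho_k:=-\Delta V_k$. By Theorem
\ref{mass} and Fatou's lemma,
\[
0<s_k:=\int_{\R^2}\rho_k\le8\pi.
\]
If only $v_k$ converges, then $\rho_k=\mu_ke^{V_k}$, and the Chen--Li theorem
gives alternative (2). From now on assume that both components converge. Then
$(V_1,V_2)$ is a smooth solution of \eqref{Lsys}.

\textbf{Step 2.} We prove \eqref{asym}. Apply Lemma \ref{cutoff} with
$z_p=y_{p,i}$, $\Lambda$ fixed and $a=\Lambda\eps$. Rescale, divide by
$M_{p,i}^2$, and let first $p\to\infty$ and then $\Lambda\to\infty$. We obtain
$8\pi(s_1+s_2)=s_1^2+s_2^2$, and so $s_1=s_2=8\pi$.

For fixed $z$ and large $T$, the region $|\zeta|>T$ contributes $O(1/T)$ to
\eqref{grad}, uniformly in $p$. Thus \eqref{grad} passes to the limit, and
integration gives
\[
V_k(z)=V_k(0)+\frac1{2\pi}\int_{\R^2}\log\frac{|\zeta|}{|z-\zeta|}\,
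\rho_k(\zeta)\,d\zeta.
\]
Let $|z|\ge2T\ge2$. The logarithm is at most $\log(2T/|z|)$ for $|\zeta|\le T$,
and at most $\log(2|z|)+\log^+\frac1{|z-\zeta|}$ for all $\zeta$. Since $\rho_k$
is bounded and has mass $8\pi$, a large fixed $T$ yields
$V_k(z)\le-\frac72\log|z|+C$ for $k=1,2$. Hence
$\rho_k(\zeta)\le C(1+|\zeta|)^{-7/2}$. Using
\[
\Big|\frac{z-\zeta}{|z-\zeta|^2}-\frac z{|z|^2}\Big|
=\frac{|\zeta|}{|z|\,|z-\zeta|}
\]
in the limit of \eqref{grad}, we find
\[
\Big|\nabla V_k(z)+\frac{4z}{|z|^2}\Big|
\le\frac C{|z|}\int_{\R^2}\frac{(1+|\zeta|)^{-5/2}}{|z-\zeta|}\,d\zeta
\le\frac C{|z|^2}.
\]

\textbf{Step 3.} By Lemma \ref{bochner},
$V_2=V_1+\log\frac{\mu_1}{\mu_2}\ge V_1$. Therefore $V_2\le V_2(0)=0$ and
$-\Delta V_2=\mu_2\big(1+\beta/\sqrt{\mu_1\mu_2}\big)e^{V_2}$. The Chen--Li
theorem gives alternative (1).
\end{proof}

\end{document}
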